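\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimality and Stability on Related Machines:\\ The Price of Anarchy Lies Strictly Between $e/(e-1)$ and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scheduling on related machines is a basic model of shared computing: jobs of different sizes compete for machines of different speeds. A standard game-theoretic version has every machine serve its shortest job first and lets every job pick its own machine. Since work of Hoeksma and Uetz in 2011, the Price of Anarchy of this game for total completion time has been known to lie between $e/(e-1)\approx 1.582$ and $2$. Later upper bounds still tend to $2$ as the instance grows, leaving open whether either endpoint is the answer. In this work, we show that neither is. First, we prove that every equilibrium, even a coarse correlated one, costs at most $1.725$ times the optimum, for any number of machines. The proof resembles the threshold pooling and type-by-type accounting that Donahue and Kleinberg developed for federated learning. Next, we construct pure equilibria with ratio above $1.587$ and mixed equilibria with ratio above $1.622$. We do not determine the exact constant. Finally, we show that when jobs carry weights, the Price of Anarchy on related machines is exactly $4$.
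\end{abstract}

\section{Introduction}

Computing resources are often shared among users who make their own decisions. Consider a cluster that contains several generations of hardware, where each user chooses the queue to which a job is submitted. The operator controls only the order in which each queue is served. If the goal is a low average completion time, the natural order is shortest job first, which is optimal on a single machine.

However, good local orders need not add up to a good schedule. A short job is served ahead of all longer ones, so it has every reason to take a fast machine, and it does not pay for the delay this causes. A planner would move many short jobs to slow machines and keep the fast ones clear for long jobs. The \emph{Price of Anarchy} \citep{KP99} measures the resulting loss: it is the worst ratio between the cost of a stable schedule and the cost of an optimal one.

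For this game, \citet{HU} proved that the Price of Anarchy is at least $e/(e-1)$ and at most $2$, and left the gap open. The question also has a purely algorithmic reading. The pure equilibria are the outputs of the greedy rule of \citet{IK77}, which takes jobs from shortest to longest and puts each where it finishes first. The pure Price of Anarchy is therefore the approximation ratio of that rule. Subsequent work lowered the upper bound by terms that vanish on large instances, reaching $2-1/(4m-2)$ for $m$ machines \citep{Zhang19,BRS}. To our knowledge, it has remained open whether the ratio is bounded away from $2$, and whether it ever exceeds $e/(e-1)$.

\paragraph{The present work: Moving both ends of the interval}

We answer both questions in the affirmative. Table~\ref{tab:results} compares our bounds with the earlier ones. A gap remains in the unweighted game, but it shrinks from about $0.42$ to under $0.14$ for pure equilibria, and to about $0.10$ for mixed equilibria.

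\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Previously} & \multicolumn{2}{c|}{This work}\\ \hline
Equilibrium notion & Lower & Upper & Lower & Upper\\ \hline
Pure Nash & $e/(e-1)$ & $2$ & $1.587$ & $1.725$\\ \hline
Mixed Nash, coarse correlated & $e/(e-1)$ & $2$ & $1.622$ & $1.725$\\ \hline
\end{tabular}
\caption{Bounds on the Price of Anarchy, in the worst case over all numbers of jobs and machines.}
\label{tab:results}
\end{table}

The proof of the upper bound resembles the analysis of federated learning coalitions by \citet{DK21}. They sort players by size and grow a single pool, admitting a player exactly when this does not raise total cost. They then bound the Price of Anarchy by comparing an upper and a lower bound on each player's cost, with cases determined by how the player's size compares to a threshold. Our argument concerns the \emph{machines}. We grow a pool of machines in order of speed and use it as the outside option of the jobs. A machine is admitted at the point where it breaks even in our accounting. The theorem then reduces to one inequality about a single machine, which we check type by type.

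Section~\ref{sec:opt} describes the optimum and splits a lower bound on its cost among the machines. Section~\ref{sec:poa} gives the upper bound and the two lower bounds. Appendix~\ref{app:weights} treats weighted completion time, where we obtain the exact value $4$.

\section{Related work}

\paragraph{Scheduling games}

The study of local scheduling policies as games goes back to \citet{CKN04}. \citet{ILMS09} relate their equilibria to classical greedy algorithms. For total weighted completion time under Smith's rule, \citet{CQ12} show that the Price of Anarchy is $4$ on related machines when each job may use only a subset of the machines. \citet{Cole15} extend the upper bound to unrelated machines. Recent work considers other variants, such as time-dependent processing times \citep{BT26}.

The closest work to ours is \citet{HU}, which we describe further in Section~\ref{sec:model}. \citet{Zhang19} and \citet{BRS} refine its upper bound for a bounded number of jobs or machines. The bound $2-1/(4m-2)$ of the latter is for pure equilibria, and ours is smaller for every $m\ge2$. For $m=2$, however, \citet{BRS} prove a separate bound of $3/2$, which we do not improve.

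\paragraph{Techniques for bounding the Price of Anarchy}

Summing the inequalities for a fixed set of deviations is the smoothness method of \citet{Rough15}. Allowing the deviations to be random is known as semi-smoothness \citep{LPL11}, and \citet{HU} use uniformly random deviations on identical machines. Our contribution is the choice of deviations for arbitrary speeds, together with its analysis. \citet{DK21} also use a threshold pool and accounting by types. Their cost function is different, and we use none of their lemmas directly.

\section{Model and assumptions}\label{sec:model}

There are $m$ machines and $n$ jobs. Machine $i$ has speed $s_i>0$, and we write $y_i=1/s_i$. Job $j$ has size $p_j>0$ and takes time $y_ip_j$ on machine $i$. We number the jobs from largest to smallest, so that $p_1\ge\dots\ge p_n$, and we set $p_{n+1}=0$. Every machine serves its jobs in decreasing order of index. Thus shorter jobs go first, and ties follow a fixed order that is part of the instance.

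A schedule $\sigma$ assigns a machine $\sigma_j$ to each job $j$. The job's completion time is
\begin{equation}\label{eq:C}
C_j(\sigma)=y_{\sigma_j}\Big(p_j+\sum_{k>j:\ \sigma_k=\sigma_j}p_k\Big).
\end{equation}
Each job knows all sizes and speeds, may use any machine, and wishes to minimize its expected completion time. The notation $(i,\sigma_{-j})$ denotes the schedule obtained from $\sigma$ by moving job $j$ to machine $i$. We write $a^+=\max(a,0)$.

\subsection{The bounds of \citet{HU}}

It will help to recall where the two known constants come from. The upper bound of $2$ considers moving each job to the machine it uses in an optimal schedule. The processing times after these moves add up to at most the optimal cost, and so do the waiting times.

The lower bound of $e/(e-1)$ has one very fast machine and many slow ones. Job sizes grow geometrically, at a rate that leaves each job indifferent between queueing at the fast machine and running alone on a slow one. In equilibrium every job queues. Our pure lower bound builds on this instance.

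\section{Optimality}\label{sec:opt}

We begin with the planner's problem.

\begin{definition}
The cost of a schedule is $f(\sigma)=\sum_jC_j(\sigma)$, and $\OPT$ is the minimum cost of any schedule.
\end{definition}

A job that is $k$th from last on machine $i$ delays $k$ jobs, counting itself. It therefore contributes $ky_i$ times its size to the cost. We call the pair $(i,k)$ a \emph{slot} with \emph{price} $ky_i$. Let $x_1\le x_2\le\cdots$ be the prices of all slots in sorted order, and let $O(N)=x_1+\dots+x_N$. Lemma~\ref{lem:opt} is the classical description of the optimum: larger jobs take cheaper slots. Appendix~\ref{app:opt} contains the proofs for this section.

\begin{lemma}[\citealp{HS76}]\label{lem:opt}
The optimal cost is
\[
\OPT=\sum_{j=1}^np_jx_j=\sum_{N=1}^n(p_N-p_{N+1})\,O(N).
\]
\end{lemma}

The second form writes $\OPT$ as a nonnegative combination of the numbers $O(N)$, which depend only on the speeds. Lemma~\ref{lem:split} bounds each of them from below, with a separate term for every machine. It uses the function
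\[
\varphi(z)=\sum_{k\ge1}(z-k)^+ .
\]

\begin{lemma}\label{lem:split}
For every positive integer $N$ and every $x\ge0$,
\[
O(N)\ge Nx-\sum_iy_i\,\varphi(x/y_i).
\]
\end{lemma}

\section{Price of Anarchy}\label{sec:poa}

We now turn to stability. A distribution over schedules is a \emph{coarse correlated equilibrium} if
\[
\E\,C_j(\sigma)\le\E\,C_j(i,\sigma_{-j})\qquad\text{for every job $j$ and machine $i$.}
\]
It is a \emph{mixed Nash equilibrium} if, in addition, the jobs choose independently, and a \emph{pure Nash equilibrium} if it consists of a single schedule. For each notion, the Price of Anarchy is the supremum of $\E f(\sigma)/\OPT$ over all instances and equilibria.

By \eqref{eq:C}, a job is affected only by jobs that precede it in the service order. Hence the pure equilibria are exactly the schedules in which jobs, from shortest to longest, each take a machine where they finish earliest. Table~\ref{tab:example} shows that stability and optimality can conflict with only two jobs. The remaining proofs for this section appear in Appendices~\ref{app:upper} and~\ref{app:lower}.

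\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Short job uses & Long job uses & Short job finishes & Long job finishes & $f(\sigma)$\\ \hline
fast & fast & 2 & 8 & 10\\ \hline
fast & slow & 2 & 9 & 11\\ \hline
slow & fast & 3 & 6 & 9\\ \hline
slow & slow & 3 & 12 & 15\\ \hline
\end{tabular}
\caption{Two machines of speeds $3$ and $2$, and two jobs of sizes $6$ and $18$. The third row is optimal, but the short job would leave it for the fast machine. The first row is the only equilibrium, so the ratio is $10/9$.}
\label{tab:example}
\end{table}

\subsection{An upper bound below 2}

Our main result bounds this conflict for all instances.

\begin{theorem}[Price of Anarchy]\label{thm:upper}
In every instance, every coarse correlated equilibrium satisfies
\[
\E f(\sigma)\le1.725\cdot\OPT .
\]
In particular, the greedy rule of Ibarra and Kim is a $1.725$-approximation for total completion time on related machines.
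\end{theorem}

\paragraph{Summary of proof technique}

We give each job a random machine as its outside option. Lemma~\ref{lem:plan} bounds the equilibrium cost by the cost of these options, in the same form as Lemma~\ref{lem:opt}. This removes the job sizes from the problem. Lemma~\ref{lem:pool} chooses the options from a growing pool of machines and splits their cost among the machines. Lemma~\ref{lem:machine} then compares each machine's share with its share of the lower bound in Lemma~\ref{lem:split}.

The pool differs from the optimal schedule in two ways. At price $x$, the optimum has placed about $xs_i$ jobs on a very fast machine $i$, while the pool sends only $0.61\,xs_i$ jobs there. To compensate, the pool admits machines slightly too slow for the optimum to have used yet. Thus the deviating jobs accept somewhat longer processing times in return for shorter waits.

\paragraph{Statement and description of supporting lemmas}

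First, we formalize the outside options. Informally, $\Pi_i(v)$ below is the expected number of the $v$ largest jobs that deviate to machine $i$.

\begin{definition}
A \emph{plan} consists of nonnegative, nondecreasing functions $\Pi_1,\dots,\Pi_m$ and $A$ on $[0,n]$ such that, for all $v$ and $i$,
\[
\sum_{i'}\Pi_{i'}(v)=v\qquad\text{and}\qquad y_i\Pi_i(v)\le A(v).
\]
Its cost up to $N$ is
\[
P(N)=\sum_iy_i\Pi_i(N)+\int_0^NA(v)\,dv .
\]
\end{definition}

The sum in $P(N)$ accounts for processing and the integral for waiting. The function $A$ caps the total delay that a unit of work can cause to deviating jobs, on whichever machine that work sits. For this reason, Lemma~\ref{lem:plan} needs no information about where the equilibrium places its jobs.

\begin{lemma}[Outside options]\label{lem:plan}
For every plan and every coarse correlated equilibrium,
\[
\E f(\sigma)\le\sum_{N=1}^n(p_N-p_{N+1})\,P(N).
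\]
\end{lemma}

Next, we build the pool. Throughout, we fix
\[
\rho=1.725,\qquad\kappa=0.61,\qquad z_0=\frac1{\rho-\kappa}=\frac1{1.115}<1 .
\]
As a price $x$ rises from $0$, machine $i$ joins the pool when $x/y_i$ reaches $z_0$, so faster machines join first. Members receive deviating jobs in proportion to their speeds. Call a pair $(z,\pi)$ of nonnegative numbers \emph{admissible} if one of the following holds:
\[
z<z_0\text{ and }\pi=0;\qquad z=z_0\text{ and }\pi\le\kappa z_0;\qquad z>z_0\text{ and }\pi=\kappa z .
\]
These three cases describe a machine that is outside the pool, joining it, or inside it.

\begin{lemma}[Pooling]\label{lem:pool}
There is a plan with the following property. For every $N\in\{1,\dots,n\}$ there is a price $x$ such that, with $z_i=x/y_i$ and $\pi_i=\Pi_i(N)$, every pair $(z_i,\pi_i)$ is admissible and
\[
P(N)=\sum_iy_i\Big[(1+\kappa z_i)\pi_i-\frac{\kappa^2}2(z_i^2-z_0^2)^+\Big].
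\]
\end{lemma}

Finally, Lemma~\ref{lem:machine} makes the comparison for a single machine. It also explains the threshold: $z_0$ is the point at which a joining machine adds the same amount to both sides.

\begin{lemma}[One machine]\label{lem:machine}
Every admissible pair $(z,\pi)$ satisfies
\[
(1+\kappa z)\pi-\frac{\kappa^2}2(z^2-z_0^2)^+\le\rho\,\big(z\pi-\varphi(z)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the plan of Lemma~\ref{lem:pool} and fix $N$. Multiply the inequality of Lemma~\ref{lem:machine} for machine $i$ by $y_i$, and sum over $i$. Since $y_iz_i=x$ and $\sum_i\pi_i=N$, we obtain
\[
P(N)\le\rho\Big(Nx-\sum_iy_i\,\varphi(x/y_i)\Big)\le\rho\,O(N),
\]
where the last step is Lemma~\ref{lem:split}. The coefficients $p_N-p_{N+1}$ are nonnegative, so Lemmas~\ref{lem:plan} and~\ref{lem:opt} give $\E f(\sigma)\le\rho\cdot\OPT$.
\end{proof}

\subsection{Lower bounds above $e/(e-1)$}

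It would be natural to guess that $e/(e-1)=1.5819\ldots$ is the true value, at least for pure equilibria. Theorem~\ref{thm:pure} shows that it is not.

\begin{theorem}\label{thm:pure}
There is an instance with three distinct speeds that has a pure Nash equilibrium of cost more than $1.587\cdot\OPT$.
\end{theorem}

The construction adds machines of medium speed to the instance of \citet{HU} and occupies each with one short job. These short jobs hurt the equilibrium twice. They contribute their own completion times, and they make the medium machines less attractive, so later jobs tolerate a longer queue at the fast machine. The optimum pays for them only once, on machines that are just slightly slower.

When jobs may randomize, a machine can be partly occupied in expectation. Theorem~\ref{thm:mixed} uses this to repeat the effect across a whole range of speeds. The constant $\zeta(3)=\sum_{k\ge1}k^{-3}$ arises from counting the slots available to the optimum.

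\begin{theorem}\label{thm:mixed}
The Price of Anarchy for mixed Nash equilibria is at least
\[
\frac43\Big(\frac{3\zeta(3)}2\Big)^{1/3}=1.6228\ldots
\]
\end{theorem}

\section{Conclusion}

We have shown that shortest-first scheduling on related machines has a Price of Anarchy strictly between the two constants that previously bounded it. This holds for pure, mixed and coarse correlated equilibria. The upper bound comes from a pool of machines grown in sorted order, which reduces the problem to an inequality about one machine.

Several questions remain. The exact constants are still unknown, and we do not claim that any bound in Table~\ref{tab:results} is tight. Our pool uses the same parameter $\kappa$ at every scale, and a pool that adapts to the speeds might do better. It is also open whether mixed equilibria are strictly worse than pure ones in the worst case, as our two constructions suggest.

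\section{Ethics and societal impact}

Our results concern the sum of completion times, and they offer no guarantee to an individual job. A shortest-first policy can leave the owners of long jobs waiting even when the total is near optimal. The model also assumes that sizes are known and that users cannot split their jobs to gain priority. An operator should check these assumptions before relying on the bound.

\begin{thebibliography}{99}

\bibitem[Berger et~al.(2024)]{BRS}
A.~Berger, A.~Rouhani, and M.~Schr\"oder.
An improved bound for the price of anarchy for related machine scheduling.
arXiv preprint, 2024.

\bibitem[Bhawalkar et~al.(2014)]{BGR14}
K.~Bhawalkar, M.~Gairing, and T.~Roughgarden.
Weighted congestion games: The price of anarchy, universal worst-case examples, and tightness.
\emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

\bibitem[Borenstein and Tamir(2026)]{BT26}
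I.~Borenstein and T.~Tamir.
Coordination mechanisms with time-dependent processing times.
arXiv:2604.25301, 2026.

\bibitem[Christodoulou et~al.(2004)]{CKN04}
G.~Christodoulou, E.~Koutsoupias, and A.~Nanavati.
Coordination mechanisms.
In \emph{ICALP}, 2004.

\bibitem[Cole et~al.(2015)]{Cole15}
R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver.
Decentralized utilitarian mechanisms for scheduling games.
\emph{Games and Economic Behavior}, 92, 2015.

\bibitem[Correa and Queyranne(2012)]{CQ12}
J.~R. Correa and M.~Queyranne.
Efficiency of equilibria in restricted uniform machine scheduling with total weighted completion time as social cost.
\emph{Naval Research Logistics}, 59(5), 2012.

\bibitem[Donahue and Kleinberg(2021)]{DK21}
K.~Donahue and J.~Kleinberg.
Optimality and stability in federated learning: A game-theoretic approach.
arXiv:2106.09580, 2021.

\bibitem[Hoeksma and Uetz(2011)]{HU}
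R.~Hoeksma and M.~Uetz.
The price of anarchy for minsum related machine scheduling.
In \emph{WAOA}, 2011.
Journal version: The price of anarchy for utilitarian scheduling games on related machines, \emph{Discrete Optimization}, 31, 2019.

\bibitem[Horowitz and Sahni(1976)]{HS76}
E.~Horowitz and S.~Sahni.
Exact and approximate algorithms for scheduling nonidentical processors.
\emph{Journal of the ACM}, 23(2), 1976.

\bibitem[Ibarra and Kim(1977)]{IK77}
O.~H. Ibarra and C.~E. Kim.
Heuristic algorithms for scheduling independent tasks on nonidentical processors.
\emph{Journal of the ACM}, 24(2), 1977.

\bibitem[Immorlica et~al.(2009)]{ILMS09}
N.~Immorlica, L.~Li, V.~Mirrokni, and A.~S. Schulz.
Coordination mechanisms for selfish scheduling.
\emph{Theoretical Computer Science}, 410(17), 2009.

\bibitem[Koutsoupias and Papadimitriou(1999)]{KP99}
E.~Koutsoupias and C.~Papadimitriou.
Worst-case equilibria.
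In \emph{STACS}, 1999.

\bibitem[Lucier and Paes~Leme(2011)]{LPL11}
B.~Lucier and R.~Paes~Leme.
GSP auctions with correlated types.
In \emph{ACM Conference on Electronic Commerce}, 2011.

\bibitem[Roughgarden(2015)]{Rough15}
T.~Roughgarden.
Intrinsic robustness of the price of anarchy.
\emph{Journal of the ACM}, 62(5), 2015.

\bibitem[Zhang et~al.(2019)]{Zhang19}
L.~Zhang, Y.~Zhang, D.~Du, and Q.~Bai.
Improved price of anarchy for machine scheduling games with coordination mechanisms.
\emph{Optimization Letters}, 13, 2019.

\end{thebibliography}

\newpage
\appendix

\section{A weighted definition of optimality}\label{app:weights}

Some jobs may matter more than others. Suppose that job $j$ has weight $w_j>0$ and that the cost of a schedule is $\sum_jw_jC_j$. The natural local policy is then Smith's rule: serve jobs in nonincreasing order of $w_j/p_j$, with ties following a fixed order.

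Under this rule, every pure Nash equilibrium costs at most $4$ times the optimum, even on unrelated machines \citep{Cole15}. The tight examples we know of forbid some job--machine pairs \citep{CQ12,Cole15}. Theorem~\ref{thm:weighted} shows that differences in speed are enough. The proof uses widely separated speeds and sizes to imitate forbidden pairs, a device familiar from the parallel-link examples of \citet{BGR14}.

\begin{theorem}\label{thm:weighted}
On related machines under Smith's rule, with every job allowed on every machine, the pure Price of Anarchy for total weighted completion time is exactly $4$.
\end{theorem}

\begin{proof}
The upper bound is the result just cited. For the lower bound, fix $r\ge2$ and let $H=2r+2$. Put $S_l=Z/(l(l+1))$ for $1\le l\le r$, and $S_{r+1}=0$. Class $l$ consists of $(S_l-S_{l+1})/H^l$ machines of speed $H^l$, where $Z$ is chosen to make these counts integers. The classes $l,\dots,r$ then have total speed $S_l$.

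There are $2S_l/H^l$ jobs of type $l$, each with size and weight $H^l/2$. All ratios $w_j/p_j$ equal $1$, and ties favor lower types. Let the jobs choose in this order, each taking a machine where it finishes earliest. The result is a pure equilibrium.

We claim that after type $l$ has chosen, every machine in classes $l,\dots,r$ is busy until exactly time $l$. By induction, these machines are busy until time $l-1$ when type $l$ begins. A machine of class $l'\ge l$ can finish exactly $2H^{l'-l}$ jobs of type $l$ in the interval $(l-1,l]$. In total this gives $2S_l/H^l$ positions, one for each job of type $l$. On a lower class, such a job would take time at least $H/2>r$. So the jobs fill exactly these positions, which proves the claim. The equilibrium therefore costs at least $\sum_lS_l(l-1)$.

Now spread type $l$ evenly over class $l$ alone. Each machine receives $2S_l/(S_l-S_{l+1})$ jobs of duration $1/2$. This number is $l+2$ for $l<r$, and $2$ for $l=r$. The average completion time of type $l$ is thus at most $(l+3)/4$, and the optimum costs at most $\sum_lS_l(l+3)/4$.

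The two sums are $Z(\ln r+O(1))$ and $Z(\frac14\ln r+O(1))$. Their ratio tends to $4$ as $r\to\infty$.
\end{proof}

\section{Optimality calculation}\label{app:opt}

We will use summation by parts: for any numbers $u_1,\dots,u_n$,
\begin{equation}\label{eq:abel}
\sum_{j=1}^np_ju_j=\sum_{N=1}^n(p_N-p_{N+1})(u_1+\dots+u_N).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
In any schedule, let $u_j$ be the price of the slot that job $j$ occupies. The cost of the schedule is $\sum_jp_ju_j$. Different jobs occupy different slots, so $u_1+\dots+u_N\ge O(N)$ for all $N$. By \eqref{eq:abel}, the cost is at least the claimed value.

For equality, give job $j$ the $j$th slot in sorted order. On each machine, the slots used are $1,\dots,k$ for some $k$, and jobs of smaller index are closer to the end. This is a valid schedule, and it has $u_j=x_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
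Every slot satisfies $ky_i\ge x-(x-ky_i)^+$. Sum this over the $N$ cheapest slots, and then extend the sum of the subtracted terms to all slots:
\[
O(N)\ge Nx-\sum_i\sum_{k\ge1}(x-ky_i)^+=Nx-\sum_iy_i\,\varphi(x/y_i).\qedhere
\]
\end{proof}

\section{Price of Anarchy: upper bound}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $q_{ji}=\Pi_i(j)-\Pi_i(j-1)$. These numbers are nonnegative and satisfy $\sum_iq_{ji}=1$. Averaging the equilibrium inequalities of job $j$ with these weights, and summing over $j$, gives
\[
\E f(\sigma)\le\E\sum_j\sum_iq_{ji}\,C_j(i,\sigma_{-j}).
\]
Fix any schedule $\sigma$. Note that $\Pi_i(0)=0$, so $\sum_{j<k}q_{ji}=\Pi_i(k-1)$. By \eqref{eq:C} and a change in the order of summation,
\begin{align*}
\sum_j\sum_iq_{ji}\,C_j(i,\sigma_{-j})
&=\sum_jp_j\sum_iq_{ji}y_i+\sum_kp_k\,y_{\sigma_k}\Pi_{\sigma_k}(k-1)\\
&\le\sum_jp_j\Big(\sum_iq_{ji}y_i+A(j-1)\Big)\\
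&\le\sum_jp_j\Big(\sum_iq_{ji}y_i+\int_{j-1}^jA(v)\,dv\Big).
\end{align*}
The last step uses that $A$ is nondecreasing. The final bracket equals $P(j)-P(j-1)$, and $P(0)=0$. Applying \eqref{eq:abel} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Define the capacity of the pool at price $t\ge0$ by
\[
G(t)=\sum_{i:\ t\ge z_0y_i}\frac{\kappa t}{y_i}.
\]
This function is nondecreasing, right-continuous and unbounded. For $v\ge0$, let $x(v)$ be the least $t\ge0$ with $G(t)\ge v$. Set $A(v)=\kappa x(v)$.

\emph{Defining the plan.} Fix $v$, and write $x=x(v)$ and $z_i=x/y_i$. Set $\Pi_i(v)=0$ if $z_i<z_0$, and $\Pi_i(v)=\kappa z_i$ if $z_i>z_0$. The amounts assigned so far sum to the left limit $G(x^-)$, where $G(0^-)=0$. We have $G(x^-)\le v\le G(x)$, and each machine with $z_i=z_0$ contributes $\kappa z_0$ to the jump $G(x)-G(x^-)$. Divide the remainder $v-G(x^-)$ equally among those machines. Then $\sum_i\Pi_i(v)=v$, every pair $(z_i,\Pi_i(v))$ is admissible, and $y_i\Pi_i(v)\le\kappa x=A(v)$.

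\emph{Monotonicity.} Let $v<v'$, so that $x(v)\le x(v')$. If the two prices are equal, only the remainder changes, and it grows. Otherwise, any machine with $\Pi_i(v)>0$ has $x(v')/y_i>z_0$, and so
\[
\Pi_i(v')=\kappa x(v')/y_i\ge\kappa x(v)/y_i\ge\Pi_i(v).
\]
Hence these functions form a plan.

\emph{Cost.} Let $x=x(N)$. We have $x(v)>t$ exactly when $v>G(t)$, and $G(t)<N$ for $t<x$. Therefore
\[
\int_0^Nx(v)\,dv=\int_0^x\big(N-G(t)\big)\,dt=Nx-\sum_iy_i\,\frac\kappa2(z_i^2-z_0^2)^+ .
\]
Substitute $Nx=\sum_iy_iz_i\pi_i$, multiply by $\kappa$, and add $\sum_iy_i\pi_i$. This gives the stated formula for $P(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
We divide machines into the five types of Table~\ref{tab:types}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Type & Condition & Share $\pi$ of the plan & $\varphi(z)$\\ \hline
$T_0$ & $z<z_0$ & $0$ & $0$\\ \hline
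$T_1$ & $z=z_0$ & between $0$ and $\kappa z_0$ & $0$\\ \hline
$T_2$ & $z_0<z\le1$ & $\kappa z$ & $0$\\ \hline
$T_3$ & $1<z\le2$ & $\kappa z$ & $z-1$\\ \hline
$T_4$ & $z>2$ & $\kappa z$ & at most $\frac12(z-\frac12)^2$\\ \hline
\end{tabular}
\caption{The types of machine in the proof of Lemma~\ref{lem:machine}.}
\label{tab:types}
\end{table}

For type $T_0$, both sides are zero. For type $T_1$, the two sides are equal because $1+\kappa z_0=\rho z_0$. For the other types, we substitute $\pi=\kappa z$. The claim becomes $D(z)\ge\rho\,\varphi(z)$, where
\[
D(z)=\kappa z\big((\rho-\kappa)z-1\big)+\frac{\kappa^2}2(z^2-z_0^2).
\]
Since $\rho\kappa-\kappa^2/2=0.8662$ and $\kappa^2z_0^2/2=0.18605/1.243225<0.15$, we have
\begin{equation}\label{eq:D}
D(z)>0.8662z^2-0.61z-0.15 .
\end{equation}
\begin{itemize}
\item For type $T_2$, both terms in the definition of $D(z)$ are nonnegative, and $\varphi(z)=0$.
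\item For type $T_3$, inequality \eqref{eq:D} gives
\[
D(z)-\rho\,\varphi(z)>0.8662z^2-2.335z+1.575 .
\]
The discriminant of this quadratic is $5.452225-5.45706<0$, so the quadratic is positive.
\item For type $T_4$, let $k=\lfloor z\rfloor$. Then
\[
\varphi(z)=kz-\tfrac12k(k+1)=\tfrac12(z-\tfrac12)^2-\tfrac12(z-k-\tfrac12)^2\le\tfrac12(z-\tfrac12)^2 .
\]
Combining this with \eqref{eq:D} and $z>2$ gives
\[
D(z)-\rho\,\varphi(z)>0.0037z^2+0.2525z-0.365625>0 .\qedhere
\]
\end{itemize}
\end{proof}

\section{Price of Anarchy: lower bounds}\label{app:lower}

In this appendix we list jobs in the order of service, from shortest to longest.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $\eps=0.08$ and $\lambda=1+\eps$. Define
\[
g_0(t)=\begin{cases}
t & 0\le t\le\eps,\\
\eps & \eps\le t\le\lambda\eps,\\
t/\lambda & \lambda\eps\le t\le\lambda,\\
t-\eps & t\ge\lambda .
\end{cases}
\]
Fix $\delta\in(0,\eps)$ and let $g=\max(g_0,\delta)$. The function $g$ is positive, nondecreasing and $1$-Lipschitz. Checking each piece shows that
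\begin{equation}\label{eq:g}
t\le\lambda g(t)\ \text{ for all }t,\qquad
t\le\eps+g(t)\ \text{ for all }t,\qquad
t\le g(t)\ \text{ for }t\le\eps .
\end{equation}

\emph{The instance.} Let $K$ be large. Put $t_0=0$, and let $t_l$ be the unique solution of
\[
t_l-g(t_l)/K=t_{l-1}.
\]
Consecutive terms differ by at least $\delta/K$. For each $l\ge1$ with $t_l\le6+\eps$, create a \emph{main job} of size $g(t_l)$. Let $t^*=\eps+6/e$, and let $B$ be the number of main jobs with $t_l\in(\lambda/2,t^*]$. Create $B$ further jobs of size $\eps$, called \emph{blockers}.

The service order consists of the main jobs with $t_l\le\eps$, then the blockers, and then the other main jobs, with main jobs ordered by $l$. Sizes are nondecreasing in this order. There is one fast machine of speed $K$, there are $B$ medium machines of speed $1$, and there are as many slow machines of speed $1/\lambda$ as there are jobs.

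\emph{The equilibrium.} Put all main jobs on the fast machine, and one blocker on each medium machine. Main job $l$ finishes at time $t_l$. On a slow machine it would finish at $\lambda g(t_l)$. On a medium machine it would finish at $g(t_l)$ if $t_l\le\eps$, and at $\eps+g(t_l)$ otherwise. By \eqref{eq:g}, none of these is an improvement.

A blocker finishes at time $\eps$, and it cannot finish sooner on any medium or slow machine. Let $l$ be the first index with $t_l>\eps$. For large $K$ we have $t_l\le\lambda\eps$, so $g(t_l)=\eps$. A blocker that moves to the fast machine therefore finishes at $t_{l-1}+\eps/K=t_l>\eps$. Hence the schedule is a pure equilibrium.

\emph{Cost of the equilibrium.} Since $1/K=(t_l-t_{l-1})/g(t_l)$, sums over main jobs are Riemann sums. For a continuous function $h$ and $0\le a<b\le6+\eps$,
\begin{equation}\label{eq:riemann}
\frac1K\sum_{l:\ t_l\in(a,b]}h(t_l)\longrightarrow\int_a^b\frac{h(t)}{g(t)}\,dt\qquad\text{as }K\to\infty .
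\end{equation}
In particular, $B/K$ tends to
\[
M=\int_{\lambda/2}^{t^*}\frac{dt}{g(t)}=\lambda\ln2+\ln6-1=1.54035\ldots
\]
Let $K\to\infty$ and then $\delta\to0$. The equilibrium cost divided by $K$ tends to
\begin{align*}
\eps M+\int_0^{6+\eps}\frac{t\,dt}{g_0(t)}
&=\eps M+\eps+\frac{\eps(\lambda^2-1)}2+\lambda^2(1-\eps)+5+\eps\ln6\\
&=6+\eps(2+M+\ln6)-\frac{\eps^3}2\ >\ 6.4263 .
\end{align*}

\emph{A cheaper schedule.} We split the jobs into three groups and use \eqref{eq:riemann} to find the limit of each group's cost divided by $K$.
\begin{itemize}
\item Main jobs with $t_l>t^*$ stay on the fast machine. Job $l$ now finishes at $t_l-t^*+O(1/K)$, so this group contributes
\[
\int_{t^*}^{6+\eps}\frac{t-t^*}{t-\eps}\,dt=6-\frac{12}e .
\]
\item Each of the $B$ main jobs with $t_l\in(\lambda/2,t^*]$ gets its own medium machine. This group contributes $t^*-\lambda/2$.
\item Every other main job, and every blocker, gets its own slow machine. This group contributes $\lambda(\lambda/2+\eps M)$.
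\end{itemize}
The total is
\[
6-\frac6e+\eps+\lambda\eps\Big(\frac12+M\Big)<4.0491 .
\]
Because $6.4263/4.0491>1.587$, a small enough $\delta$ and a large enough $K$ give the required instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Fix integers $r$ and $R$. We will let $R\to\infty$ and then $r\to\infty$. For $i=1,\dots,r$, class $i$ consists of $R$ machines of speed $i^{-1/3}$. In this proof, $y_i=i^{1/3}$ refers to class $i$.

\emph{The jobs and the equilibrium.} We create jobs in batches $b=r,r-1,\dots,1$, and the order of creation is the service order. Jobs in batch $b$ have size $a_b=b^{-4/3}$, and the batch has a target time $c_b=4/(3b)$. Let $\ell_i$ be the expected busy time of a machine in class $i$ due to the jobs created so far. During batch $b$, repeat the following step as long as $\min_i(\ell_i+y_ia_b)<c_b$:
\begin{quote}
Create a job of size $a_b$. It picks a class $i$ that minimizes $\ell_i+y_ia_b$, and chooses a machine in that class uniformly and independently. This raises $\ell_i$ by $y_ia_b/R$.
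\end{quote}
A job's expected completion time on any machine of class $i$ is $\ell_i+y_ia_b$, evaluated when the job is created. Every job minimizes this quantity, so we obtain a mixed Nash equilibrium. When batch $b+1$ ends, we have $\ell_i+y_ia_{b+1}\ge c_{b+1}$ for all $i$. Since $a_b>a_{b+1}$, every job in a batch $b<r$ has expected completion time at least $c_{b+1}$.

\emph{Counting the jobs.} Let $h_i(t)=4/(3t)-i^{1/3}t^{-4/3}$, so that $h_i(b)=c_b-y_ia_b$. Its derivative is
\[
h_i'(t)=-\tfrac43\,t^{-2}\big(1-(i/t)^{1/3}\big).
\]
Thus $h_i$ increases up to $t=i$, and after that it decreases while staying positive. It follows that
\[
\Lambda_i(b):=\max_{b\le b'\le r}h_i(b')=h_i(\max(b,i))>0 .
\]
At the end of batch $b$,
\[
\Lambda_i(b)\le\ell_i\le\Lambda_i(b)+y_i/R .
\]
The lower bound follows from the stopping rule. For the upper bound, an increase during batch $b'$ starts from a value below $h_i(b')$ and has size at most $y_i/R$.

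Consequently, for fixed $r$, a batch $b<r$ contains $(\nu_b+o(1))R$ jobs as $R\to\infty$, where
\[
\nu_b=\sum_{i=1}^r\frac{\Lambda_i(b)-\Lambda_i(b+1)}{y_ia_b}
=\frac43\,b^{4/3}\int_b^{b+1}t^{-2}\sum_{i\le b}\big(i^{-1/3}-t^{-1/3}\big)\,dt .
\]
The number $\nu_b$ does not depend on $r$. Since $\sum_{i\le b}i^{-1/3}\sim\frac32b^{2/3}$, we have $\nu_b\to2/3$ as $b\to\infty$. Similarly, batch $r$ contains at most $(2r+o(1))R$ jobs, because
\[
\sum_i\frac{h_i(r)}{y_ia_r}\le\frac43\,r^{1/3}\sum_{i\le r}i^{-1/3}\le2r .
\]
From the bound on completion times, the equilibrium satisfies
\begin{equation}\label{eq:mixedeq}
\liminf_{R\to\infty}\frac{\E f(\sigma)}R\ge\sum_{b<r}\frac{4\nu_b}{3(b+1)}=\Big(\frac43\cdot\frac23+o(1)\Big)\ln r .
\end{equation}

\emph{The optimum.} Fix $\xi<1$ with $\xi^3\zeta(3)>2/3$. For $b<r$, the number of slots with price at most $\xi b^{1/3}$ is $R\sum_{k\ge1}\lfloor\xi^3b/k^3\rfloor$. As $b\to\infty$, this sum is asymptotic to $\xi^3\zeta(3)\,b$, while $\nu_1+\dots+\nu_b$ is asymptotic to $2b/3$. So there is a $b_0$, independent of $r$, such that
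\[
\sum_{k\ge1}\lfloor\xi^3b/k^3\rfloor>\nu_1+\dots+\nu_b\qquad\text{for all }b\ge b_0 .
\]
Take $r>b_0$ and $R$ large. The schedule of Lemma~\ref{lem:opt} then gives every job in a batch $b<r$ a slot of price at most $\xi\max(b,b_0)^{1/3}$.

It remains to handle batch $r$. For large $R$ there are at most $crR$ jobs in total, where $c$ is an absolute integer constant. The first $c$ slots on each of the $rR$ machines all have price at most $cr^{1/3}$, so no job pays a higher price. Batch $r$ therefore contributes at most $(2r+o(1))R\cdot r^{-4/3}\cdot cr^{1/3}=(2c+o(1))R$. Altogether,
\begin{equation}\label{eq:mixedopt}
\limsup_{R\to\infty}\frac{\OPT}R\le2c+\sum_{b<r}\nu_b\,b^{-4/3}\,\xi\max(b,b_0)^{1/3}=\Big(\frac23\,\xi+o(1)\Big)\ln r .
\end{equation}
Dividing \eqref{eq:mixedeq} by \eqref{eq:mixedopt} and letting $r\to\infty$ shows that the Price of Anarchy is at least $4/(3\xi)$. Letting $\xi$ decrease to $(2/(3\zeta(3)))^{1/3}$ proves the theorem.
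\end{proof}

\end{document}
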